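# A Riemann–Hilbert approach to the Degasperis–Procesi equation without sign or decay conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We represent the solution of the Cauchy problem for the Degasperis–Procesi equation
$$u_t-u_{txx}+3\omega u_x+4uu_x=3u_xu_{xx}+uu_{xxx}$$
through a Riemann–Hilbert problem on a circle, for every real $\omega$ and every bounded Lipschitz initial datum. The problem is uniquely solvable throughout the lifespan. It reduces to a scalar symmetric Fredholm equation, whose determinant gives the lifespan exactly. We also find how the lifespan diverges when positivity of the momentum is only slightly violated.

## 1. Introduction

We study the initial value problem for the Degasperis–Procesi (DP) equation [DP, DHH]
$$u_t-u_{txx}+3\omega u_x+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad u(x,0)=u_0(x),\quad x\in\mathbb R. \tag{1.1}$$
Like the Camassa–Holm (CH) equation, it is an integrable shallow-water model in which waves may break. Its behavior is governed by the momentum $m_0+\omega$, where $m_0=u_0-u_0''$.

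The inverse scattering transform for (1.1) was developed in [CIL]. Boutet de Monvel and Shepelsky [BS] expressed the solution parametrically through a vector Riemann–Hilbert (RH) problem. They take $\omega>0$ and smooth, rapidly decaying data with $m_0+\omega>0$. They also treat the discrete spectrum as generic and assume unique solvability. Later work covers the half-line [Le, BLS], soliton resolution for generic Schwartz data [ZWF], and the Painlevé zones [WZF]. All these RH problems use the coordinate $\int(m+\omega)^{1/3}dx$, so they require positive momentum. On the line this excludes every breaking wave.

For sign-changing momentum, explicit formulas are known for finitely many peakons [SZ]. Luo, Ye and Yin [LYY] recently proved, for $\omega=0$ and $u_0\in H^s$, $s>5/2$, that breaking occurs exactly when $m_0(a)>0>m_0(b)$ for some $a<b$. This criterion does not give the breaking time.

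Here we assume only that $\omega\in\mathbb R$ and $u_0\in W^{1,\infty}(\mathbb R)$. This includes periodic, step-like, peaked and breaking waves. We obtain:

- a parametric representation of the same form as in [BS], by a different RH problem whose unique solvability is proved (Theorem 3.1);
- its reduction to one scalar Fredholm equation (Theorem 3.3);
- an exact variational formula for the lifespan $T^*$ (Theorem 4.2);
- the laws $T^*\asymp\varepsilon^{-5/6}$ and $T^*\sim C/\varepsilon$, the latter with an explicit constant, for two ways of leaving the class of [BS] (Theorem 4.4).

Our jump matrix is explicit in time. It depends on the particle label through a convergent iteration applied to $u_0$. We do not revisit the oscillatory long-time asymptotics of [BS].

Several ideas have antecedents. The Riccati equation behind (2.9) is the generator of conservation laws in [DHH]. Solving a Lax equation by factorizing an exponential goes back to [RS], and to [Kr] in light-cone variables. Operators like (3.4) occur in inverse problems for Dirac systems [K, SSR]; here their variable is time. For the CH equation with decaying momentum, McKean [M] solved the Lagrangian equations by Fredholm determinants, and Li [Li] used an operator factorization.

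## 2. Lax pair and eigenfunctions

### 2.1. Characteristics

Put $v(x,t)=u(x-\omega t,t)+\omega$ and $G(x)=\frac12e^{-|x|}$. Then (1.1) becomes
$$v_t+vv_x+Q_x=0,\qquad Q=\tfrac32\,G*v^2. \tag{2.1}$$
We write $W=v-v_{xx}$, $v_0=v(\cdot,0)$ and $w=W(\cdot,0)=m_0+\omega$. In general $W$ and $w$ are distributions. Solutions are understood to be bounded and Lipschitz on $\mathbb R\times[0,T]$ for each $T<T^*$.

Let $X(\xi,t)$ be the characteristic issued from $\xi$, and set
$$U=v(X,t),\qquad D=X-\xi,\qquad p=\tfrac32U^2-Q(X,t).$$
Equation (2.1) is equivalent to
$$X_t=U,\qquad U_t=-Q_x(X,t)=\frac34\int\operatorname{sgn}(\xi-\eta)\,e^{-|X(\xi)-X(\eta)|}U(\eta)^2X_\eta(\eta)\,d\eta .$$
The $\xi$-derivative of the last expression is $pX_\xi$. Hence this is an ODE for $(D,U)\in(W^{1,\infty})^2$, locally Lipschitz on the set $\operatorname{ess\,inf}X_\xi>0$ (compare [DKT] for CH). There is therefore a unique maximal solution, and
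$$T^*<\infty\quad\Longrightarrow\quad \|v(\cdot,t)\|_{W^{1,\infty}}\to\infty\ \text{ as }t\to T^*. \tag{2.2}$$

Let $\Xi$ be the set of points where $v_0$ is differentiable. It has full measure, and $\Xi=\mathbb R$ if $u_0\in C^1$. For $\xi\in\Xi$, the derivative $J=X_\xi>0$ exists for all $t<T^*$, and
$$J_{tt}=pJ,\qquad J(0)=1,\qquad J_t(0)=v_0'(\xi),\qquad s:=J_t/J=v_x(X,t). \tag{2.3}$$
Indeed, the difference quotients of $X$ solve the same equation with $p$ replaced by a local mean of the continuous function $-Q_{xx}$.

### 2.2. Lax pairs

**Scalar form.** With $\lambda=z^3$ in the notation of [BS], the Lax pair of [DHH] reads
$$\psi_{xxx}-\psi_x=\lambda W\psi,\qquad \psi_t+v\psi_x=\lambda^{-1}(\psi_{xx}-\psi)+v_x\psi .$$

**First matrix form.** To remove $v_{xx}$, introduce $Y=(\psi,\ \psi_x,\ \psi_{xx}+\lambda v_x\psi)^T$. The spatial equation becomes
$$Y_x=\begin{pmatrix}0&1&0\\-\lambda v_x&0&1\\ \lambda v&1+\lambda v_x&0\end{pmatrix}Y. \tag{2.4}$$
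In the variables $(\xi,t)$ the pair is $Y_\xi=\mathcal UY$, $Y_t=\mathcal VY$, where
$$\mathcal U=\begin{pmatrix}0&J&0\\-\lambda J_t&0&J\\ \lambda UJ&J+\lambda J_t&0\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}-\lambda^{-1}&0&\lambda^{-1}\\U&0&0\\ \lambda p&U&0\end{pmatrix}. \tag{2.5}$$
The identity $\mathcal U_t-\mathcal V_\xi+[\mathcal U,\mathcal V]=0$ reduces to $J_{tt}=pJ$ and $p_\xi=3UJ_t+JU_t$. Both hold for a.e. $\xi$. So a solution of (2.4) at $t=0$, continued by $Y_t=\mathcal VY$, solves (2.4) at every $t<T^*$.

**Main matrix form.** Fix $\xi\in\Xi$, understand $\psi_{xx}$ as $Y_3-\lambda sY_1$, and put
$$y=\bigl(\tfrac12(\psi_{xx}-\psi_x),\ \psi-\psi_{xx},\ \tfrac12(\psi_{xx}+\psi_x)\bigr)^T .$$
Then $y_1+y_2+y_3=\psi$. Since $s_t=p-s^2$, the time equation becomes
$$y_t=(A-\lambda^{-1}E)y,\qquad A=\begin{pmatrix}-U&\frac{s-U}2&0\\ s+U&0&s-U\\0&\frac{s+U}2&U\end{pmatrix},\qquad E=\operatorname{diag}(0,1,0). \tag{2.6}$$
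The matrix $A$ is skew for the bilinear form
$$\langle y,\tilde y\rangle=y_2\tilde y_2-2(y_1\tilde y_3+y_3\tilde y_1).$$
For solutions with parameters $\lambda,\lambda'$ this gives
$$\langle y(\lambda),y(\lambda')\rangle_t=-\Bigl(\frac1\lambda+\frac1{\lambda'}\Bigr)y_2(\lambda)y_2(\lambda'). \tag{2.7}$$
Moreover $(1\ 1\ 1)A=s\,(1\ 1\ 1)$, and
$$\Bigl(\frac\psi J\Bigr)_t=-\frac{y_2}{\lambda J},\qquad (e^{D}y_1)_t=\frac{s-U}2e^{D}y_2,\qquad (e^{-D}y_3)_t=\frac{s+U}2e^{-D}y_2 . \tag{2.8}$$

### 2.3. Eigenfunctions

Only one eigenfunction is needed, and only near $\lambda=0$. Its logarithmic derivative solves
$$\rho=-\lambda v+\tfrac32\,G'*\rho^2+G*\rho^3 . \tag{2.9}$$
We associate with it
$$\chi=\tfrac32G*\rho^2-\tfrac12\rho^2+G'*\rho^3,\qquad \kappa=\chi-\lambda v_x . \tag{2.10}$$

**Proposition 2.1 (analyticity and uniqueness).** *Let $v\in W^{1,\infty}(\mathbb R)$ and $9|\lambda|\,\|v\|_\infty\le1$.*

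1. *Equation (2.9) has a unique solution with $\|\rho\|_\infty\le\frac16$. It is analytic in $\lambda$ and real for real $\lambda$, with $\rho=-\lambda v+O(\lambda^2)$ and $\chi=O(\lambda^2)$.*
2. *With $\psi=\exp\int^x\rho$, the vector $\psi\,(1,\rho,\chi)^T$ solves (2.4). Every solution of (2.4) that is $O(e^{|x|/6})$ is a multiple of it.*

*Proof.* We have $\|G\|_1=\|G'\|_1=1$. So the right side of (2.9) maps the ball of radius $\frac16$ strictly into itself, with Lipschitz constant $\frac7{12}$. This proves 1.

Differentiating (2.9) and (2.10) gives
$$\rho_x=\chi-\rho^2-\lambda v_x,\qquad \chi_x=\lambda v+(1+\lambda v_x)\rho-\rho\chi, \tag{2.11}$$
which is (2.4). For another solution $Y=O(e^{|x|/6})$, put $g=(Y_1/\psi)_x=O(e^{|x|/3})$. By (2.4) and (2.11),
$$g-g_{xx}=3(\rho g)_x+3\rho^2g,\qquad\text{so}\qquad g=3G'*(\rho g)+3G*(\rho^2g).$$
In the norm $\sup e^{-|x|/3}|g|$, the operator on the right has norm at most $\frac32\cdot\frac7{12}<1$. Hence $g=0$. ∎

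By (2.11), $\kappa=\psi_{xx}/\psi$. In the frame (2.6) the eigenfunction is therefore $\psi f$, where
$$f=\bigl(\tfrac12(\kappa-\rho),\ 1-\kappa,\ \tfrac12(\kappa+\rho)\bigr)^T,$$
and
$$\langle f(\lambda),f(\lambda')\rangle=1-\kappa(\lambda)-\kappa(\lambda')+\rho(\lambda)\rho(\lambda'). \tag{2.12}$$
We write $f(t,\lambda)$ for this vector, built from $v(\cdot,t)$ and evaluated at $X(\xi,t)$.

**Proposition 2.2 (time evolution).** *Let $T<T^*$ and $9|\lambda|\sup_{t\le T}\|v(\cdot,t)\|_\infty\le1$, $\lambda\ne0$. The solution of (2.6) with initial value $f(0,\lambda)$ is*
$$y(t,\lambda)=e^{-t/\lambda}\exp\Bigl(\int_0^t\lambda^{-1}\chi\,dt'\Bigr)f(t,\lambda),\qquad 0\le t\le T. \tag{2.13}$$

*Proof.* Continue the initial eigenfunction by $Y_t=\mathcal VY$. Since $\mathcal V$ and $D$ are bounded, the result is $O(e^{|x|/6})$. By Proposition 2.1 it equals $\psi\,(1,\rho,\chi)^T$ at each time. The first row of $\mathcal V$ gives $\psi_t=\lambda^{-1}(\chi-1)\psi$ along the characteristic. ∎

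## 3. Riemann–Hilbert problem

### 3.1. Jump condition

Fix $\lambda_0>0$ with $9\lambda_0\|v_0\|_\infty\le1$, and fix $\xi\in\Xi$. Define a rank-one projector by
$$\Pi(t,\lambda)y=\frac{\langle f(t,-\lambda),y\rangle}{\langle f(t,-\lambda),f(t,\lambda)\rangle}\,f(t,\lambda).$$
The denominator is $1-\chi(\lambda)-\chi(-\lambda)+\rho(\lambda)\rho(-\lambda)$, which differs from $1$ by less than $\frac16$. Thus $\Pi_0(\lambda)=\Pi(0,\lambda)$ is analytic for $|\lambda|\le\lambda_0$. It is determined by $u_0$ and $\xi$.

**RH problem.** Find a row vector $\mu(\xi,t,\lambda)$, analytic in $\lambda$ off the circle $|\lambda|=\lambda_0$ and continuous up to it from both sides, such that
$$\mu_+=\mu_-S,\qquad S=I+(e^{t/\lambda}-1)\Pi_0(\lambda),\qquad \mu(\xi,t,\infty)=(1\ \ 1\ \ 1). \tag{3.1}$$
Here $+$ denotes the inner side. There are no residue conditions.

### 3.2. Representation of the solution

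**Theorem 3.1.** *Let $\omega\in\mathbb R$ and $u_0\in W^{1,\infty}(\mathbb R)$. For every $\xi\in\Xi$ and $0\le t<T^*$, problem (3.1) has exactly one solution, and*
$$\mu(\xi,t,0)=J^{-1}\bigl(e^{-D}\ \ 1\ \ e^{D}\bigr). \tag{3.2}$$
*The solution of (1.1) is thus given parametrically, with $j=1$ or $2$, by*
$$x(\xi,t)=\xi-\omega t+\log\frac{\mu_{j+1}}{\mu_j}(\xi,t,0),\qquad u(x(\xi,t),t)=\frac{\partial x}{\partial t}(\xi,t). \tag{3.3}$$

*Proof.* Let $\Phi(t,\lambda)$ be the fundamental matrix of (2.6) with $\Phi(0,\lambda)=I$. It is analytic and invertible for $\lambda\ne0$, including $\lambda=\infty$, where
$$(1\ 1\ 1)\Phi(t,\infty)=J\,(1\ 1\ 1).$$
For small $\lambda\neq0$, Proposition 2.2 shows that $\Phi$ maps the range of $\Pi_0$ onto that of $\Pi(t,\lambda)$. Identity (2.7) with $\lambda'=-\lambda$ gives the same for the kernels. Hence $\Phi\Pi_0=\Pi\Phi$.

Put $N=\Phi S=\Phi\,e^{t\Pi_0/\lambda}$. This matrix is analytic for $0<|\lambda|\le\lambda_0$, and $\det N=1$. For small $\lambda$,
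$$N_t=\Bigl(A+\frac{\Pi(t,\lambda)-E}{\lambda}\Bigr)N,\qquad N|_{t=0}=I.$$
Since $\Pi(t,0)=E$, the coefficient is analytic at $\lambda=0$, and so is $N$. From
$$f=(0,1,0)^T+\lambda\bigl(\tfrac{U-s}2,\ s,\ -\tfrac{U+s}2\bigr)^T+O(\lambda^2)$$
we find that the coefficient at $\lambda=0$ equals $\operatorname{diag}(-U,0,U)$. Therefore $N(t,0)=\operatorname{diag}(e^{-D},1,e^D)$.

Let $M=N$ inside the circle and $M=\Phi$ outside. Then $\mu=J^{-1}(1\ 1\ 1)M$ solves (3.1) and satisfies (3.2). For any solution $\tilde\mu$, the vector $\tilde\mu M^{-1}$ is analytic on the Riemann sphere, hence constant. The normalization gives $\tilde\mu=\mu$. ∎

As in [BS], the problem is normalized at $z=\infty$ and evaluated at $z=0$. The factor $1/J$ takes the place of $(m+\omega)^{1/3}$.

### 3.3. Reduction to a scalar equation

For $F(\lambda)=\sum F_n\lambda^n$ analytic at $0$, put
$$\hat F(t)=\sum_{n\ge1}\frac{F_nt^{n-1}}{(n-1)!}.$$
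This is an entire function of exponential type. Let $Vg(t)=\int_0^tg$ on real $L^2(0,T)$. Since $\|V^n\|\le T^n/n!$, the operator $F(V)$ is well defined. It is $F(0)$ plus the Volterra convolution with $\hat F$.

Take $\rho$ and $\kappa$ at the point $\xi$ and time $0$, and define
$$H_T(\xi)=I-\kappa(V)-\kappa(V)^*+\rho(V)\rho(V)^* . \tag{3.4}$$
Thus $H_T-I$ has the real symmetric kernel
$$K(t,t')=-\hat\kappa(|t-t'|)+\int_0^{\min(t,t')}\hat\rho(t-\sigma)\hat\rho(t'-\sigma)\,d\sigma ,$$
which does not depend on $T$. Rescaling $(0,T)$ to $(0,1)$ shows that the Fredholm determinant $\tau(\xi,T)=\det H_T(\xi)$ is entire in $T$, with $\tau(\xi,0)=1$.

By (2.12), for large real $z,z'$,
$$\int_0^\infty\!\!\int_0^\infty e^{-zt-z't'}\bigl(\delta(t-t')+K(t,t')\bigr)\,dt\,dt'=\frac{\langle f(0,1/z),f(0,1/z')\rangle}{z+z'}. \tag{3.5}$$

**Proposition 3.2 (triangular factorization).** *For $\xi\in\Xi$ and $T<T^*$ we have $H_T=LL^*$, where*
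$$Lg(t)=g(t)+\int_0^t\ell(t,\sigma)g(\sigma)\,d\sigma .$$
*The kernel $\ell$ is continuous. It is bounded in terms of $T$ and of bounds for $\|v\|_\infty$ and $|s(\xi,\cdot)|$ on $[0,T]$. Moreover,*
$$L\,\frac1J=1,\qquad L\bigl(e^D(U-s)\bigr)=\hat\kappa-\hat\rho,\qquad L\bigl(e^{-D}(U+s)\bigr)=-\hat\kappa-\hat\rho . \tag{3.6}$$

*Proof.* By (2.13), $e^{\sigma/\lambda}y(\sigma,\lambda)$ is analytic at $\lambda=0$, and its second component equals $1$ there. Hence
$$y_2(\sigma,1/z)=e^{-z\sigma}+\int_\sigma^\infty e^{-zt}\ell(t,\sigma)\,dt ,$$
and Cauchy's estimates give the stated properties of $\ell$. Integrating (2.7), we obtain
$$\frac{\langle f(0,1/z),f(0,1/z')\rangle}{z+z'}=\int_0^Ty_2(\sigma,1/z)\,y_2(\sigma,1/z')\,d\sigma+\frac{\langle y(T,1/z),y(T,1/z')\rangle}{z+z'}.$$
By (2.13), the last term is the Laplace transform of an exponentially bounded measure supported in $[T,\infty)^2$. Comparing with (3.5) and using uniqueness of the Laplace transform gives $H_T=LL^*$.

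Next integrate the identities (2.8). Up to transforms of functions supported in $[T,\infty)$, they read
$$\frac1z=\int_0^T\frac{y_2}J\,d\sigma,\qquad \kappa-\rho=\int_0^Te^D(U-s)y_2\,d\sigma,\qquad \kappa+\rho=-\int_0^Te^{-D}(U+s)y_2\,d\sigma .$$
Inverting the transforms gives (3.6). ∎

**Theorem 3.3.** *For $\xi\in\Xi$ and $0<t<T^*$, the equation*
$$g(\sigma)+\int_0^tK(\sigma,\sigma')g(\sigma')\,d\sigma'=1,\qquad 0\le\sigma\le t,$$
*has a unique solution, and*
$$\mu(\xi,t,0)=\Bigl(1+\int_0^tg\,(\hat\kappa+\hat\rho),\quad g(t),\quad 1+\int_0^tg\,(\hat\kappa-\hat\rho)\Bigr).$$

*Proof.* For continuous $h_1,h_2$, the factorization gives
$$(H_t^{-1}h_1)(t)=(L^{-1}h_1)(t),\qquad (H_t^{-1}h_1,h_2)=\int_0^t L^{-1}h_1\cdot L^{-1}h_2 . \tag{3.7}$$
Take $h_1=1$ and use (3.6), together with $(e^{\pm D}/J)_t=e^{\pm D}(\pm U-s)/J$. The result agrees with (3.2). ∎

## 4. The lifespan

### 4.1. Exact formula

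Let $T(\xi)\in(0,\infty]$ be the supremum of those $T$ for which $H_T(\xi)$ is positive definite.

**Lemma 4.1.** *Let $H_T$ have the form (3.4), for any real analytic germs $\rho,\kappa$ vanishing at $0$. If $H_T\ge0$, then $H_t$ is positive definite for all $t<T$. Consequently $T(\xi)$ is the first positive zero of $\tau(\xi,\cdot)$, or $\infty$ if there is none.*

*Proof.* Otherwise some $H_t$ has a null vector. Extended by zero, this vector annihilates the nonnegative form of $H_{t'}$ for each $t'\in[t,T]$, so it lies in the kernel of $H_{t'}$. Then the entire function $\tau$ vanishes on an interval, contradicting $\tau(0)=1$. The last statement follows because the bottom of the spectrum of $H_t$ is continuous and nonincreasing in $t$. ∎

**Theorem 4.2.** *For every $\omega\in\mathbb R$ and $u_0\in W^{1,\infty}(\mathbb R)$,*
$$T^*=\inf_{\xi\in\Xi}T(\xi).$$
*Equivalently, $T^*$ is the infimum of those $T$ for which some $\xi\in\Xi$ and some nonzero $g\in L^2(0,T)$ satisfy*
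$$\|g\|^2+\|\rho(V)^*g\|^2\le2\,(\kappa(V)g,g).$$

*Proof.* Proposition 3.2 gives $T(\xi)\ge T^*$. Suppose that $T^*<T_1<\inf T(\xi)$.

The functions $\rho(\xi,\cdot)$ and $\kappa(\xi,\cdot)$ are bounded on $|\lambda|\le\lambda_0$, uniformly in $\xi$. By Montel's theorem the operators $H_{T_1}(\xi)$ form a norm-precompact set. Each limit point has the form (3.4) and is nonnegative. By Lemma 4.1, there is $c>0$ such that $H_t(\xi)\ge c$ for all $\xi\in\Xi$ and $t\le T^*$.

The functions $K,\hat\rho,\hat\kappa$ are uniformly bounded on the relevant ranges. Hence $H_t^{-1}(\hat\kappa\pm\hat\rho)$ is uniformly bounded, first in $L^2$ and then, by its integral equation, pointwise. By (3.6) and (3.7), for all $t<T^*$ and a.e. $x$,
$$|v-v_x|\le Ce^{-D},\qquad |v+v_x|\le Ce^{D},$$
where $D$ is regarded as a continuous function of $x$.

By continuity, $|v|\le C$ wherever $D=0$. If $D(x)>0$, let $x_1\in(x,\infty]$ be the next zero of $D$. Then
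$$|v(x)|=\Bigl|e^{x-x_1}v(x_1)+\int_x^{x_1}e^{x-x'}(v-v_x)(x')\,dx'\Bigr|\le C .$$
If $D(x)<0$, argue to the left with $v+v_x$. Thus $|v|\le C$, and then $|v_x|\le2C$, on $[0,T^*)$. This contradicts (2.2). ∎

**Remark.** Each test function $g$ gives a breaking criterion with an upper bound for $T^*$, and these bounds are jointly sharp. In particular, the theorem decides global existence from the initial datum alone in $H^s$, $s>3/2$. A criterion at this regularity is asked for in [LYY]; ours is spectral rather than a sign condition.

**Proposition 4.3 (monotonicity).** *Let $\xi<\xi'$ belong to $\Xi$.*

1. *If $w\ge0$ on $(\xi,\xi')$, then $T(\xi)\ge T(\xi')$. If $w\le0$ there, then $T(\xi)\le T(\xi')$.*
2. *If $w\ge0$ on $(\xi,\infty)$, or $w\le0$ on $(-\infty,\xi)$, then $T(\xi)=\infty$.*

*Proof.* At $t=0$, put
$$\Omega(x;\lambda,\lambda')=\psi(x,\lambda)\psi(x,\lambda')\langle f(\lambda),f(\lambda')\rangle .$$
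On an interval where $w$ has one sign, $w$ is a measure, and (2.11) gives
$$d\Omega=-(\lambda+\lambda')\,\psi(x,\lambda)\psi(x,\lambda')\,w(dx). \tag{4.1}$$
Replace $\lambda^j\lambda'^k$ by $V^jV^{*k}$. Then $\Omega$ becomes $\psi(x,V)H_T(x)\psi(x,V)^*$. Since $V+V^*=(\cdot,1)1\ge0$ and $\psi(x,V)$ is invertible, part 1 follows.

Now let $w\ge0$ on $(\xi,\infty)$, and take finitely many distinct small $\lambda_i>0$. By (4.1), the matrix $\Omega(x;\lambda_i,\lambda_j)/(\lambda_i+\lambda_j)$ is nonincreasing in $x$. There are two cases.

- If $w$ has finite mass on $(\xi,\infty)$, then $v_0,v_0'\to0$ at $+\infty$, and so $\rho,\kappa\to0$ by (2.9)–(2.10). The Cauchy matrix $1/(\lambda_i+\lambda_j)$ is positive definite, so our matrix is positive definite for large $x$.
- If the mass is infinite, note that $\Omega(x;\lambda_i,\lambda_i)\asymp\psi(x,\lambda_i)^2$. By (4.1) this positive quantity must tend to $0$. So our matrix tends to $0$.

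In both cases the matrix is nonnegative at $\xi$. By (3.5), the form with kernel $\delta+K$ is nonnegative on combinations of the functions $e^{-zt}$ with $z$ large. For large $a$, these combinations are dense in $L^2(\mathbb R_+,e^{2at}dt)$, on which the form is continuous. Hence $H_T\ge0$ for all $T$, and Lemma 4.1 gives $T(\xi)=\infty$. The other case follows from the symmetry $v_0(x)\mapsto-v_0(-x)$, which preserves $H_T$. ∎

In particular, suppose that $m_0+\omega\le0$ to the left of some $x_0\in[-\infty,\infty]$ and $m_0+\omega\ge0$ to the right of it. Then $T^*=\infty$, as is known for $\omega=0$ and $H^s$ data [LY]. So (3.1) is uniquely solvable for all $t\ge0$. This covers all the data of [BS], with no spectral assumption.

### 4.2. Asymptotics near the positivity threshold

**Theorem 4.4.** *Let $u_0$ be a Schwartz function.*

(i) *Suppose that $m_0$ attains its minimum $-\omega_c<0$ at a single point $x_0$, with $m_0''(x_0)>0$. For $\omega=\omega_c-\varepsilon$ and small $\varepsilon>0$,*
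$$c\,\varepsilon^{-5/6}\le T^*\le C\,\varepsilon^{-5/6},$$
*where $c,C>0$ depend only on $u_0$.*

(ii) *Suppose that $\omega>0$ and $m_0+\omega>0$. For any $x_0$, the lifespan for the datum $u_0-\frac\varepsilon2e^{-|x-x_0|}$ satisfies*
$$\lim_{\varepsilon\downarrow0}\varepsilon T^*=\Bigl(1+\frac{m_0(x_0)}{\omega}\Bigr)^{2/3}.$$

No smallness of $u_0$ is assumed. We translate $x_0$ to $0$ and scale $\omega$ to $1$; in (ii) this leaves $\varepsilon T^*$ unchanged. Constants below are independent of $t<T^*$ and of small $\varepsilon$.

In both cases $w\le0$ on an interval $[\xi_1,\xi_2]$ and $w>0$ outside it. In (ii), $\xi_1=\xi_2=0$ and $w=1+m_0-\varepsilon\delta_0$.

**Lemma 4.5.** *On $[0,T^*)$ we have $\|v-1\|_2\le C$, $\ c\le v\le C$, and $v_x\le v$.*

*Proof.* The function $v-1$ solves a transport equation with Lipschitz velocity and a lower-order term that is bounded on $L^2$. So it stays in $L^2$. The quantity
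$$\int(v-1)\,(1-\partial^2)(4-\partial^2)^{-1}(v-1)\,dx$$
is conserved. This is [LY, Lemma 3.1]; the additional linear terms are skew Fourier multipliers and do not contribute. The $L^2$ bound follows.

Put $B=v-v_x$. Initially $B=\int_{-\infty}^xe^{x'-x}w(dx')\ge c$. Along characteristics (compare [LYY]),
$$B_t=-(v+v_x)B+\int_{-\infty}^xe^{x'-x}(vB)(x')\,dx' .$$
As long as $B\ge0$, we have $v=\int_x^\infty e^{x-x'}B\,dx'\ge0$. So $\operatorname{ess\,inf}B$ cannot reach $0$ before $T^*$. Thus $e^{-x}v$ is nonincreasing, and $v\ge v(x)/e$ on $[x-1,x]$. The $L^2$ bound then gives $v\le C$. It also gives a point with $v\ge\frac12$ within a bounded distance to the right of any $x$, whence $v\ge c$. ∎

By the lemma and (2.3), $U\to1$, $p\to0$, $s\to0$ and $J\to1$ as $\xi\to+\infty$, boundedly on compact time intervals. Introduce
$$P(\xi,t)=\int_0^tUJ\,dt',\qquad R(\xi,t)=\int_0^tJ^{-2}\,dt' .$$

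**Where the wave breaks.** The notation $\xi\pm$ indicates one-sided limits; Propositions 3.2 and 4.3 pass to these limits. We claim that
$$T^*<\infty\quad\Longrightarrow\quad R(\xi_1-,t)\to\infty\ \text{ as }t\to T^*. \tag{4.2}$$
Theorem 4.2 and Proposition 4.3 give $T^*\ge T(\xi_1-)$. If $s(\xi_1-,\cdot)$ were bounded on $[0,T^*)$, then $L^{-1}$ would be uniformly bounded, and we would have $T(\xi_1-)>T^*$. So $s(\xi_1-,\cdot)$ is unbounded. Since $p$ is bounded, (2.3) then gives $J(\xi_1-,t)=O(T^*-t)$, which proves (4.2).

**Equations in $\xi$.** Where $w$ is smooth, $W(X,t)J^3=w$. Hence $s_\xi=UJ-wJ^{-2}$ and $(\log J)_\xi=P-wR$. Together with $U_\xi=J_t$, this yields
$$R_\xi=wR^2-2\int_0^tPR_t\,dt',\qquad P_\xi=\frac{J^2-1+P^2}2-w\int_0^tRP_t\,dt' . \tag{4.3}$$
For $Z=P+\frac12wR$ we obtain
$$2Z_\xi=J^2-1+(P-wR)^2+w'R. \tag{4.4}$$
Where $w=n^3>0$, this becomes
$$\Bigl(\frac Zn\Bigr)_\xi=\frac{J^2-1+(P-wR-n'/n)^2-(n'/n)^2}{2n}\ \ge\ J-1-\frac{(n-1)^2}{2n}-\frac{n'^2}{2n^3}.$$
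At $+\infty$ we have $Z/n\to\frac32t$ and $D\to t$. Integration therefore gives, for $\xi>\xi_2$,
$$\frac Pn+\frac{n^2R}2\le\frac t2+D+\mathcal E(\xi),\qquad \mathcal E(\xi)=\frac12\int_\xi^\infty\Bigl(\frac{(n-1)^2}n+\frac{n'^2}{n^3}\Bigr)d\xi' . \tag{4.5}$$

#### Proof of Theorem 4.4(i)

Here $-\xi_1\asymp\xi_2\asymp\sqrt\varepsilon$. The integrals of $|w|$ over $[\xi_1,0]$ and $[\xi_1,\xi_2]$ are of order $\varepsilon^{3/2}$.

On $[\xi_1,\xi_2]$, (4.3) gives $(1/R)_\xi\ge|w|$ and $P_\xi\ge\frac12(P^2-1)$. Hence
$$R(0,t)\le C\varepsilon^{-3/2},\qquad P(0,t)\le\coth(\xi_2/2)\le C\varepsilon^{-1/2}.$$
By Hölder's inequality at $\xi=0$,
$$ct\le\int_0^tU^{2/3}dt'\le P^{2/3}R^{1/3}\le C\varepsilon^{-5/6}.$$
This is the upper bound.

For the lower bound put $\xi_*=a\sqrt\varepsilon$, with $a$ large and then $\varepsilon$ small. With constants independent of $a$, we have $w(\xi_*)\asymp\xi_*^2$ and $\mathcal E(\xi_*)\le C\xi_*^{-5/3}$. For $t<\min(T^*,\xi_*^{-5/3})$, (4.5) gives
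$$Z(\xi_*,t)\le C/\xi_*,\qquad R(\xi_*,t)\le C\xi_*^{-3}.$$
On $[\xi_2,\xi_*]$ we have $w'\ge0$, so $Z_\xi\ge-\frac12$ by (4.4). On $[\xi_1,\xi_2]$ we have $P_\xi\ge-\frac12$. Hence $P\le C/\xi_*$ on all of $[\xi_1,\xi_*]$.

Since $P$ increases with $t$, (4.3) gives $(1/R)_\xi\le\max(-w,0)+2P/R$. By Gronwall's inequality,
$$1/R(\xi_1,t)\ge c\,\xi_*^3-C\varepsilon^{3/2}.$$
The right side is positive when $a$ is fixed large enough. By (4.2), $T^*\ge\xi_*^{-5/3}$. ∎

#### Proof of Theorem 4.4(ii)

Let $J_\pm,R_\pm$ be the limits at $\xi=0\pm$. Both $J_\pm$ solve $J_{tt}=pJ$, and their initial slopes differ by $\varepsilon$. Their Wronskian gives
$$J_-=J_+(1-\varepsilon R_+),\qquad R_-=\frac{R_+}{1-\varepsilon R_+}. \tag{4.6}$$
So $\varepsilon R_+<1$ before $T^*$. By (4.2), $\varepsilon R_+\to1$ as $t\to T^*$ if $T^*<\infty$.

From now on $J,P,R,X$ refer to $\xi=0+$, and $n=w(0+)^{1/3}$. By (4.5), $P+R\le C(1+t)$. It therefore suffices to prove
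$$R=n^{-2}t+o(t)\qquad\text{as }t\to\infty,\ t<T^*,\text{ uniformly in }\varepsilon. \tag{4.7}$$
Indeed, (4.6) and (4.7) give $T^*<\infty$, $T^*\to\infty$ and $\varepsilon T^*\to n^2$. Inequality (4.5) bounds a combination of $P$ and $R$ from above. We obtain the matching lower bound from a Jost solution.

*Step 1: the Jost solution.* Fix a small $h>0$. Put $\lambda=-1/h$ and define $\gamma>1$ by $\gamma^3-\gamma=1/h$. Take the solution of (2.4) at $t=0$ with $\psi\sim e^{-\gamma x}$ as $x\to+\infty$, and continue it by $Y_t=\mathcal VY$.

The limit of $\mathcal V$ as $\xi\to+\infty$ has the eigenvector $Y_\infty=(1,-\gamma,\gamma^2)^T$, with eigenvalue $-1/\gamma$. So at each time the functions $\psi$, $b=-\psi_x$ and $d=\psi_{xx}-\psi$ are positive for large $x$. They satisfy
$$\psi_x=-b,\qquad b_x=-\psi-d,\qquad d_x=-W\psi/h .$$
Since $W>0$ for $x>X$, all three are positive and decreasing on $x>X$.

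In this region $v+v_x=\int_x^\infty e^{x-x'}W\,dx'>0$. So $|v_x|\le C$ and $\int_x^{x+1}W\le C$ by Lemma 4.5. The inequalities $b(x)\ge\int_x^{x+1}\psi_{xx}$ and $\psi(x)\ge\int_x^{x+1/4}b$ give, respectively,
$$\psi_{xx}\le2b+C\psi/h,\qquad b\le4\psi+\tfrac18\psi_{xx}.$$
Hence $|Y|\le C_h\psi$ for $x>X$.

*Step 2: its decay rate.* For each $\eta>0$, the set of $x>X$ where
$$|v-1|+|Y/\psi-Y_\infty|>\eta \tag{4.8}$$
has measure at most $C_{h,\eta}$. By the $L^2$ bound, it suffices to find $l$ such that (4.8) fails whenever $x-l>X$ and $\|v-1\|_{L^2(x-l,x+l)}\le1/l$.

If there were no such $l$, translate the offending points to $0$, normalize $\psi(0)=1$, and let $l\to\infty$. Then $v\to1$ locally uniformly and $v_x\to0$ weakly. A subsequence of the $Y$'s converges locally uniformly to a solution of (2.4) with $v=1$, whose first component is bounded at $+\infty$. The characteristic roots other than $-\gamma$ have real part $\gamma/2>0$. So the limit is $e^{-\gamma x}Y_\infty$, contradicting (4.8).

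In Eulerian variables,
$$\partial_x\log\psi=Y_2/\psi,\qquad \partial_t\log\psi=-h(Y_3/\psi-1)-vY_2/\psi .$$
Integrate along the path $(0,0)\to(x_1,0)\to(x_1,t)\to(X,t)$. Then average over $x_1\in[C_1t,(C_1+1)t]$, where $C_1>\sup v$. The measure bound gives, for fixed $h$,
$$\log\frac{\psi(X,t)}{\psi(0,0)}=-\frac t\gamma-\gamma(X-t)+o(t). \tag{4.9}$$

*Step 3: a differential inequality.* Along the characteristic, put $\varphi=J(\frac12\psi+d)$. The time equation gives
$$(\psi/J)_t=-hd/J,\qquad b_t=-U\psi,\qquad \varphi_t=-UJb+\tfrac12hJd .$$
Fix $\theta>0$ and set
$$\nu=\theta h^{-1/3},\qquad \alpha=\frac{\nu^2\psi}{J\varphi},\qquad \zeta=\frac{\nu b}{\varphi},\qquad a=\frac{UJ}\nu,\qquad k=\frac{hJd}{2\varphi}\in\bigl[0,\tfrac h2\bigr].$$
Then
$$(\log\varphi)_t=-a\zeta+k,\qquad \zeta_t=a(\zeta^2-\alpha)-k\zeta,\qquad \alpha_t=-h\nu^2J^{-2}+a\zeta\alpha+(\tfrac h2-k)\alpha .$$
For $\Lambda=\log\varphi+\frac13\alpha+\frac16\zeta^2$, the terms containing $a\zeta\alpha$ cancel, and
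$$-\Lambda_t\le a\bigl(\zeta-\tfrac13\zeta^3\bigr)+\tfrac13h\nu^2J^{-2}+\tfrac16h\zeta^2 .$$
By Young's inequality and $U\ge c$,
$$h\zeta^2\le\tfrac23\sqrt h\,a\zeta^3+\tfrac13h^2a^{-2}\le\tfrac23\sqrt h\,a\zeta^3+Ch^2\nu^2J^{-2}.$$
Maximizing over $\zeta>0$, we arrive at
$$-\Lambda_t\le(1+C\sqrt h)\,\frac{h^{1/3}}3\Bigl(\frac{2UJ}\theta+\frac{\theta^2}{J^2}\Bigr). \tag{4.10}$$

*Step 4: conclusion.* By Step 1, $|\Lambda-\log\psi|\le C_{h,\theta}(J+J^{-2})$. Since $P+R\le C(1+t)$, there is $t'\in[t-\sqrt t,t]$ at which $J+J^{-2}\le C\sqrt t$. Integrate (4.10) up to $t'$ and use (4.9). This gives the right-hand inequality in
$$-o(t)\le\frac t\gamma+\gamma(X-t)\le(1+C\sqrt h)\,\frac{h^{1/3}}3\Bigl(\frac{2P}\theta+\theta^2R\Bigr)+o(t). \tag{4.11}$$
The left-hand inequality follows from (4.9) at time $t'$, because $\psi/J$ decreases with time.

As $h\to0$, we have $\gamma h^{1/3}\to1$. Dividing (4.11) by $\gamma$ and letting $h\to0$ shows that $X-t=o(t)$. Insert this in (4.11) with $h$ fixed, multiply by $\gamma$, and let $h\to0$ again. We obtain
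$$2P/\theta+\theta^2R\ge3t-o(t)\qquad\text{for every }\theta>0 .$$
On the other hand, (4.5) now gives $2P/n+n^2R\le3t+o(t)$.

Any limit point $(P_*,R_*)$ of $\bigl(P/(nt),\,n^2R/t\bigr)$ therefore satisfies $P_*^2R_*\ge1$ and $2P_*+R_*\le3$. The equality case of the arithmetic–geometric mean inequality gives $P_*=R_*=1$. This proves (4.7). ∎

We do not know whether $\varepsilon^{5/6}T^*$ converges in case (i).
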